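\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Stabilization in graph manifolds]{The Stabilization Conjecture fails for graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed graph manifolds with minimal genus Heegaard splittings that need many stabilizations to become isotopic. The number needed is computed exactly: it is one more than the pathwidth of a graph which may be chosen almost arbitrarily. It therefore takes every value greater than one, and it can grow linearly with the genus. The same construction shows that computing the Heegaard genus of a graph manifold is NP-hard.
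\end{abstract}

\maketitle

\section{Introduction}

Any two Heegaard splittings of a closed orientable 3-manifold become isotopic after enough stabilizations, and the Stabilization Problem asks how many are needed. The Stabilization Conjecture predicted that one stabilization of the larger splitting is always enough. It was disproved by Hass, Thompson and Thurston \cite{HTT}, Johnson \cite{Joh10} and Bachman \cite{Bac13}. Their examples come from complicated gluings along surfaces of genus at least two, and to our knowledge none of the known counterexamples is a graph manifold.

For graph manifolds the evidence has pointed the other way. Schultens proved the conjecture for totally orientable Seifert fibered spaces \cite{Sch96}. Derby-Talbot proposed attacking the problem for Haken manifolds by first stabilizing both splittings until they are amalgamations along a common essential surface \cite{DT09}, and he had carried this out for totally orientable graph manifolds in \cite{DT06}. There one stabilization suffices if one splitting is an amalgamation along the canonical tori (some of them doubled) and the other is either such an amalgamation or strongly irreducible. Two cases were left open \cite[Remark 1.3]{DT06}, one being that of amalgamations along other incompressible surfaces.

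We show that in this case the conjecture fails, and we determine the exact number of stabilizations in our examples. Graphs in this paper are finite and have no loops, but may have multiple edges.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a connected graph with $k$ edges, minimum degree at least two, and pathwidth $n-1$. For each $m\ge2$ there is a closed, totally orientable graph manifold of Heegaard genus $m(2k+1)$ having $2^{m-1}$ minimal genus Heegaard splittings, any two of which become isotopic after $n$ stabilizations of each, and not after fewer. This holds whether or not an isotopy is allowed to exchange the two handlebodies.
\end{theorem}

Taking $m=2$ and $\Lambda$ a doubled edge gives two genus $10$ splittings that need exactly two stabilizations. The complete graph on $n\ge3$ vertices gives splittings that need exactly $n$. Expanders give the following.

\begin{corollary}\label{cor:linear}
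There is a constant $c>0$ such that, for arbitrarily large $g$, some closed graph manifold of Heegaard genus $g$ has two genus $g$ Heegaard surfaces that are not isotopic after $cg$ stabilizations.
\end{corollary}

Johnson's preprint \cite{Joh11} gives an upper bound for all closed 3-manifolds that is linear in the genus, so this is the largest possible order of growth. We do not determine the best constant. In particular, we do not settle whether splittings of genera $p$ and $q$ always have a common stabilization of genus $p+q$; our examples lie below that bound.

Theorem~\ref{thm:main} follows from a combinatorial formula for Heegaard genus and stable genus in a large family of graph manifolds (Theorem~\ref{thm:formula}). The formula has a second consequence. Bachman, Derby-Talbot and Sedgwick proved that computing Heegaard genus is NP-hard, by gluing blocks along surfaces with complicated maps \cite{BDS}. It turns out that Seifert fibered blocks suffice.

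\begin{theorem}\label{thm:hard}
Computing the Heegaard genus of a triangulated closed graph manifold is NP-hard.
\end{theorem}

The lower bounds use Bachman's theory of barrier surfaces. It is his observation that reversing the direction in which a splitting crosses a barrier forces two oppositely directed copies of it to appear \cite{Bac09,Bac13}. For a torus this costs only one stabilization. The new ingredient is a way of forcing this cost to be paid at many tori at the same moment. We glue two-bridge link exteriors to Seifert fibered pieces, meridian to fiber. Gluings of this kind lower the Heegaard genus, as in the work of Schultens and Weidmann \cite{SW}. Here the saving is available only if the splitting passes both ends of the link exterior at once, and this ties the directions of different tori together.

Section~\ref{sec:prelim} collects what we need about Heegaard splittings. Section~\ref{sec:patterns} describes the manifolds and states the formula, which is proved in Section~\ref{sec:bounds}. The results above are deduced in Section~\ref{sec:applications}.

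\section{Heegaard splittings}\label{sec:prelim}

\subsection{Basic definitions}

Throughout, $M$ is a closed, connected, orientable, irreducible 3-manifold containing an incompressible surface. A Heegaard surface $S$ carries a co-orientation, pointing from the \emph{lower} handlebody to the \emph{upper} one. Isotopies preserve co-orientations unless we say otherwise, and $-S$ is $S$ with its co-orientation reversed.

\begin{definition}
The \emph{stable genus} $s(S,S')$ is the least $G$ such that $S$ and $S'$ become isotopic when each is stabilized to genus $G$.
\end{definition}

Stabilization is unique up to isotopy. Hence $S$ and $S'$ are isotopic at every genus $G\ge s(S,S')$, and $s(S,S'')\le\max\{s(S,S'),s(S',S'')\}$.

A \emph{Heegaard spine} is a connected graph $\Gamma\subset M$ whose exterior is a handlebody. It determines the splitting with lower handlebody $N(\Gamma)$. The next lemma is due to Lei \cite{Lei}; see also \cite{Joh11}.

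\begin{lemma}\label{lem:subgraph}
If $\Gamma\subset\Gamma'$ are Heegaard spines, then the splitting determined by $\Gamma'$ is a stabilization of the one determined by $\Gamma$.
\end{lemma}

\begin{proof}
The surface $\partial N(\Gamma')$ is a Heegaard surface for the exterior of a thinner neighborhood of $\Gamma$. That exterior is a handlebody, and Heegaard splittings of handlebodies are standard \cite{ST}.
\end{proof}

\subsection{Generalized Heegaard splittings}

We follow the conventions of \cite{Bac08,Bac09}.

\begin{definition}
A \emph{generalized Heegaard splitting} (GHS) $H$ of $M$ consists of disjoint, connected, co-oriented surfaces called \emph{thin} and \emph{thick levels}. The thin levels cut $M$ into \emph{pieces}. For a piece $Y$, let $\partial_-Y$ be the union of the boundary components that point into $Y$, and $\partial_+Y$ the union of the others. Each piece $Y$ contains one thick level $H_Y$, a Heegaard surface with $\partial_-Y$ below it and $\partial_+Y$ above it. Finally, the pieces can be ordered so that every thin level points from an earlier piece to a later one.
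\end{definition}

A GHS records a handle decomposition of $M$ in which 1-handles and 2-handles are interleaved. Attaching all the 1-handles before the 2-handles gives a Heegaard splitting, the \emph{amalgamation} of $H$. Its genus is written $g(H)$. If all thin levels are tori, then
\begin{equation}\label{eq:genus}
g(H)-1=\sum_Y\bigl(g(H_Y)-1\bigr).
\end{equation}

Suppose a thick level $F$ has disjoint compressing disks $D,D'$ on opposite sides. A \emph{weak reduction} replaces $F$ by the thick levels $F/D$ and $F/D'$ and the thin level $F/DD'$, where $/$ denotes compression. It then deletes sphere levels together with all levels inside the balls they bound, and deletes any adjacent thick and thin levels that cobound a product. Destabilization is a special case.

A thick level is \emph{strongly irreducible} if it compresses to both sides but has no such pair of disks. It is \emph{critical} if its compressing disks fall into two classes, each containing such a pair, with no such pair meeting both classes. A GHS is \emph{strongly irreducible} if all its thick levels are. It is \emph{critical} if one thick level is critical and the others are strongly irreducible.

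\begin{theorem}[Bachman {\cite[\S\S4--8]{Bac08}, \cite[\S\S3--6]{Bac09}}]\label{thm:sog}
\leavevmode
\begin{enumerate}
\item A weak reduction either lowers the genus of a GHS or leaves its amalgamation unchanged. Every GHS can be made strongly irreducible by finitely many weak reductions.
\item The thin levels of a strongly irreducible or critical GHS are incompressible.
\item Let $H,H'$ be strongly irreducible GHSs whose amalgamations have a common stabilization of genus $G$. Then there is a sequence $H=H^0,\dots,H^r=H'$ of strongly irreducible or critical GHSs of genus at most $G$ such that, for each $i$, one of $H^i,H^{i+1}$ is obtained from the other by weak reductions.
\end{enumerate}
\end{theorem}

In Bachman's terminology, (3) is obtained by taking a sequence of GHSs from $H$ to $H'$ through the common stabilization and reducing it to an irreducible sequence. This does not raise the genus, and it makes every maximal term critical \cite[Lemma 8.9]{Bac08}. We keep the maximal terms, and weakly reduce each minimal term until it is strongly irreducible.

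We also need the following observation from \cite[\S7]{Bac09}, with co-orientations recorded.

\begin{lemma}\label{lem:persist}
If $H'$ is obtained from $H$ by weak reductions, then every incompressible thin level of $H$ is isotopic, as a co-oriented surface, to a thin level of $H'$.
\end{lemma}

\begin{proof}
An incompressible thin level $K$ does not lie in a ball, so it can only be deleted together with a parallel thick level. That thick level is then incompressible, so both of its compression bodies are products. Beyond it lies another thin level, parallel to $K$ and co-oriented in the same way, which survives this deletion.
\end{proof}

\subsection{Barrier tori}

\begin{theorem}[Bachman {\cite{Bac13}, \cite[\S7]{Bac09}}]\label{thm:barrier}
There is an absolute constant $\kappa$ with the following property. Let $K\subset M$ be an incompressible torus such that no component of $M$ cut along $K$ is an $I$-bundle. Suppose the cut manifold contains a disjoint union $Q$ of essential annuli meeting both copies of $K$, and that the two resulting slopes on $K$ have distance at least $\kappa G$ in the Farey graph. Then $K$ is isotopic to a thin level of every strongly irreducible or critical GHS of $M$ of genus at most $G$.
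\end{theorem}

Bachman's statement allows any essential surface $Q$ of maximal Euler characteristic meeting both copies of $K$, and his constant depends only on $\chi(Q)$. We use only the case $\chi(Q)=0$.

\section{Patterns and graph manifolds}\label{sec:patterns}

\subsection{Patterns and states}

\begin{definition}
A \emph{pattern} consists of the following data.
\begin{itemize}
\item A finite set $V$, and for each $v\in V$ a 2-sphere $\Sigma_v$ divided by an equator into disks $D_v^-$ and $D_v^+$.
\item Finitely many \emph{marks} in the interiors of these disks, at least two in each.
\item A partition $E$ of the marks into pairs.
\end{itemize}
We require that the union of the spheres become connected when paired marks are identified. A pair \emph{meets} a disk if one of its marks lies there.
\end{definition}

\begin{definition}
A \emph{state} is a function $\sigma\colon V\to\{+,-,0\}$. Its \emph{weight} $|\sigma|$ is the number of $v$ with $\sigma(v)=0$. If $\sigma(v)=+$, we call $D_v^-$ the \emph{lower} disk of $v$ and $D_v^+$ the \emph{upper} disk. If $\sigma(v)=-$, the names are exchanged.

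The state $\sigma$ is \emph{admissible} if $E$ can be linearly ordered so that, whenever $\sigma(v)\ne0$, every pair meeting the lower disk of $v$ strictly precedes every pair meeting its upper disk.
\end{definition}

Admissibility is preserved by changing an entry to $0$, and by replacing $\sigma$ with $-\sigma$.

\begin{definition}
A \emph{path} is a sequence of admissible states in which each step changes one entry to or from $0$. For admissible $\sigma,\sigma'$, let $d(\sigma,\sigma')$ be the least $w$ such that some path from $\sigma$ to $\sigma'$ consists of states of weight at most $w$.
\end{definition}

Passing through the zero state shows that $d(\sigma,\sigma')\le|V|$.

\subsection{The manifold of a pattern}

Let $C$ be the exterior of the $(2,4)$ torus link. We use three of its properties.
\begin{enumerate}
\item[(C1)] $C$ is Seifert fibered over an annulus with one cone point, and the meridians are not fibers.
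\item[(C2)] The linking number is $2$. So in $H_1(C;\mathbb Z/2)$ the two meridians form a basis and the two longitudes vanish.
\item[(C3)] There are meridians $\mu_1,\mu_2$ on the two boundary tori, joined by a properly embedded arc $\tau$, such that $C$ is obtained, up to collars, by attaching one 2-handle to a neighborhood of $\mu_1\cup\tau\cup\mu_2$.
\end{enumerate}
Property (C3) holds because the link has two bridges. The part of $C$ below a bridge sphere is a neighborhood of $\mu_1\cup\tau\cup\mu_2$, where $\tau$ is the lower tunnel. The part above consists of collars of two meridional annuli and a neighborhood of the upper tunnel, and the latter is the 2-handle.

Fix a pattern and put $G_0=|E|+|V|+1$. For each of its disks $D$, remove a small open disk, or \emph{hole}, around each mark, and let $A(D)$ be the product of the result with $S^1$. Form $M$ by two kinds of orientation-reversing gluings.
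\begin{itemize}
\item For each $e\in E$, glue a copy $C_e$ of $C$ to the two \emph{hole tori} of $e$, sending meridians to fibers and longitudes to boundaries of holes.
\item For each $v\in V$, glue the outer boundary tori of $A(D_v^-)$ and $A(D_v^+)$, so that the two fiber slopes have Farey distance at least $\kappa G_0$. Call the resulting torus $K_v$.
\end{itemize}

Then $M$ is a closed, irreducible, totally orientable graph manifold. Its canonical tori are the hole tori and the $K_v$, and none of its Seifert fibered components is an $I$-bundle. Each disk has at least two marks, so $A(D_v^\pm)$ contains an essential vertical annulus with both boundary curves on $K_v$. These annuli remain essential in $M$ cut along $K_v$. Thus Theorem~\ref{thm:barrier} applies to every $K_v$, with $G=G_0$.

\begin{theorem}\label{thm:formula}
To each admissible state $\sigma$ there is associated a Heegaard splitting $S_\sigma$ of $M$, of genus $|E|+1+|\sigma|$, and the following hold.
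\begin{enumerate}
\item The Heegaard genus of $M$ is $|E|+1+\min|\sigma|$, the minimum being taken over admissible states.
\item $s(S_\sigma,S_{\sigma'})=|E|+1+d(\sigma,\sigma')$.
\item $s(S_\sigma,-S_{\sigma'})\ge|E|+1+d(\sigma,-\sigma')$.
\end{enumerate}
\end{theorem}

\section{Bounding the stable genus}\label{sec:bounds}

\subsection{Upper bounds}

We obtain all the splittings $S_\sigma$ from subgraphs of a single graph.

In each disk $D$ choose a point $c_D$ outside the holes. Join it by an \emph{arm} to the boundary of each hole and by a \emph{stem} to $\partial D$, these arcs being disjoint except at $c_D$. Regard the arms and stem as lying in $A(D)$ at the level $1\in S^1$. After isotoping the gluing maps, we may assume that the two stems of $v$ meet on $K_v$. We may also assume that the two arms of $e$ end at the endpoints of the arc $\tau_e\subset C_e$ from (C3), and that $\mu_1,\mu_2$ are the fibers through those points.

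We now have a connected graph with vertices $c_D$. It has one edge for each $v$, made of two stems, and one edge for each $e$, made of two arms and $\tau_e$. Let $\Gamma_\sigma$ be the union of this graph with the fibers $f_D=c_D\times S^1$, for all disks $D$ that are not upper disks of $\sigma$. There are $|V|+|\sigma|$ such fibers, so
\[
1-\chi(\Gamma_\sigma)=1-2|V|+(|V|+|E|)+(|V|+|\sigma|)=|E|+1+|\sigma|.
\]

\begin{lemma}\label{lem:spine}
If $\sigma$ is admissible, then $\Gamma_\sigma$ is a Heegaard spine. The resulting splitting $S_\sigma$ is the amalgamation of a GHS with the following thin levels among others: for $\sigma(v)\ne0$, a copy of $K_v$ pointing from the lower disk to the upper disk, and for $\sigma(v)=0$, two copies of $K_v$ with opposite co-orientations.
\end{lemma}

\begin{proof}
We enlarge a polyhedron $Z\subset M$ in steps and follow its regular neighborhood. A step is an \emph{expansion} if the new polyhedron collapses to the old one, in which case the neighborhood changes only by an isotopy. For instance, let $\alpha$ be an arm or a stem. If $Z$ meets $\alpha\times S^1$ in $\alpha$ and the fiber over one endpoint, then adding $\alpha\times S^1$ is an expansion.

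Start with $Z$ the union of the fibers $f_D$ that belong to $\Gamma_\sigma$. Treat the pairs $e\in E$ in an order witnessing admissibility, performing the following steps for each.
\begin{enumerate}
\item[(a)] Add the edge of $\Gamma_\sigma$ belonging to $e$. This attaches a 1-handle.
\item[(b)] Add $\alpha\times S^1$ for the two arms $\alpha$ of $e$. These are expansions. Now $Z\cap C_e=\mu_1\cup\tau_e\cup\mu_2$. Add $C_e$, which by (C3) attaches a 2-handle.
\item[(c)] For each $v$ such that $e$ is the last pair meeting the lower disk $D$ of $v$, do the following. Add the stem of $D$, then its product with $S^1$, and then the rest of $A(D)$. Next add the stem of the upper disk $D'$ of $v$, and its product with $S^1$.
\end{enumerate}
All the additions in (c) are expansions. For the addition of $A(D)$, this is because $D$ minus its holes collapses from $\partial D$ onto the union of the stem, the arms and the boundaries of the holes. Once $A(D)$ has been added, $Z$ contains $K_v$, and hence the fiber of $A(D')$ at the end of its stem. After (c), $Z$ contains $f_{D'}$.

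Steps (a) and (b) require that $f_D\subset Z$ for the disks $D$ met by $e$. If $D$ is not an upper disk, this holds from the start. If $D$ is an upper disk, admissibility guarantees that (c) has already been carried out for it.

When all pairs have been treated, we finish as follows. If $\sigma(v)\ne0$, what remains over the upper disk is an open solid torus, which is a 2-handle and a 3-handle. If $\sigma(v)=0$, add the edge of $\Gamma_\sigma$ belonging to $v$, which attaches a 1-handle. Expand over $A(D_v^-)$ as in (c). Add the product of the stem of $D_v^+$ with $S^1$, which is a 2-handle because both end fibers are present. Again an open solid torus remains.

This gives a handle decomposition of $M$. Every edge of $\Gamma_\sigma$ is attached only to earlier parts of $\Gamma_\sigma$, and the other steps are unaffected if all of $\Gamma_\sigma$ is present from the outset. So the 1-handles can be attached first, and together with the 0-handles they form $N(\Gamma_\sigma)$. Thus $\Gamma_\sigma$ is a Heegaard spine, and $S_\sigma$ is the amalgamation of the GHS given by the original order of the handles.

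Just after $A(D)$ is added in (c), $\partial N(Z)$ has a component parallel to $K_v$ that points into the upper disk. If $\sigma(v)=0$, then just before the edge of $v$ is added, $\partial N(Z)$ has two components parallel to $K_v$ that point toward each other. In each case the last handle attached to the component was a 2-handle and the next is a 1-handle, so these tori are thin levels.
\end{proof}

\begin{corollary}\label{cor:upper}
$s(S_\sigma,S_{\sigma'})\le|E|+1+d(\sigma,\sigma')$.
\end{corollary}

\begin{proof}
For consecutive states of a path, one of the two spines contains the other. By Lemma~\ref{lem:subgraph}, one of the two splittings is a stabilization of the other. Along an optimal path all the splittings have genus at most $|E|+1+d(\sigma,\sigma')$.
\end{proof}

\subsection{Lower bounds}

Call a GHS of $M$ \emph{reduced} if it is strongly irreducible or critical and has genus at most $G_0$. We will assign an admissible state to each reduced GHS.

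\begin{lemma}\label{lem:vertical}
A reduced GHS can be isotoped so that every $K_v$ is a thin level and every thin level is a vertical torus in some $A(D)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:barrier}, each $K_v$ is isotopic to a thin level. These tori are disjoint and pairwise non-isotopic, so we may assume that they are thin levels.

Let $F$ be the union of the other thin levels. It is incompressible by Theorem~\ref{thm:sog}, and it misses the $K_v$. Isotope $F$, in the complement of the $K_v$, to meet the hole tori minimally. In each Seifert fibered component, the parts of $F$ with boundary are then essential, hence vertical or horizontal \cite{Wal}. In $A(D)$ they cannot be horizontal, since they miss the outer boundary. So every curve of $F$ on a hole torus is a fiber of $A(D)$, that is, a meridian of $C_e$.

No essential surface in $C_e$ has nonempty meridional boundary. A vertical one is excluded by (C1). A horizontal one meets each boundary torus in coherently oriented curves. It would therefore give a nontrivial relation between the two meridians in $H_1(C_e;\mathbb Z)$, where they are independent.

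Hence $F$ misses the hole tori, and each of its components is a vertical torus in a Seifert fibered component. Those in $C_e$ are boundary parallel by (C1), and we push them into the adjacent $A(D)$.
\end{proof}

The thin levels of a reduced GHS $H$ thus correspond to disjoint co-oriented curves on the spheres $\Sigma_v$. These curves avoid the holes and include the equators. Call a curve in $D_v^-$ \emph{positive} if it points out of the subdisk of $D_v^-$ that it bounds. Call a curve in $D_v^+$ \emph{positive} if it points into the subdisk of $D_v^+$ that it bounds. The two conventions agree on the equator. Other curves are \emph{negative}.

\begin{definition}
The \emph{state} $\sigma_H$ of a reduced GHS $H$ is given by $\sigma_H(v)=+$ if all the curves on $\Sigma_v$ are positive, $\sigma_H(v)=-$ if all are negative, and $\sigma_H(v)=0$ otherwise.
\end{definition}

The canonical tori are pairwise non-isotopic and no Seifert fibered component is an $I$-bundle. So two essential co-oriented vertical tori of this kind are isotopic in $M$ only if their curves lie on the same sphere and are isotopic there, as co-oriented curves, in the complement of the marks. Consequently $\sigma_H$ depends only on the set of isotopy classes of co-oriented thin levels of $H$. Enlarging this set can only change entries to $0$.

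\begin{lemma}\label{lem:admissible}
The state $\sigma_H$ is admissible.
\end{lemma}

\begin{proof}
Order the pieces of $H$ so that thin levels point forward. Each $C_e$ lies in a single piece. Order $E$ accordingly, breaking ties arbitrarily.

Suppose $\sigma_H(v)=+$, with $e$ meeting $D_v^-$ and $e'$ meeting $D_v^+$. Join the corresponding marks by an arc in $\Sigma_v$ that crosses only the curves separating them, once each. The arc crosses at least the equator, and every crossing agrees with the co-orientation. So the piece containing $C_e$ is strictly earlier than the piece containing $C_{e'}$. The case $\sigma_H(v)=-$ is symmetric.
\end{proof}

The curves cut the spheres into planar \emph{regions}, in which we regard the holes as filled in. For a union $R$ of regions, cut apart along the curves, let $\partial_-R$ consist of the boundary curves that point into $R$. From now on homology and Betti numbers have coefficients in $\mathbb Z/2$.

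\begin{lemma}\label{lem:count}
If $H$ is reduced, then
\[
g(H)\ \ge\ |E|+1+\sum_{R}b_1(R,\partial_-R)\ \ge\ |E|+1+|\sigma_H|,
\]
where the sum is over all regions.
\end{lemma}

\begin{proof}
Let $Y$ be a piece of $H$. Its boundary consists of tori. If $\partial_-Y\ne\emptyset$, the lower compression body is obtained from a collar of $\partial_-Y$ by attaching $g(H_Y)-1$ one-handles. If $\partial_-Y=\emptyset$, it is a handlebody of genus $g(H_Y)$. The rest of $Y$ consists of 2-handles and 3-handles, so in both cases
\begin{equation}\label{eq:morse}
g(H_Y)-1\ge b_1(Y,\partial_-Y)-b_0(Y,\partial_-Y).
\end{equation}

Let $R_Y$ be the union of the regions over which $Y$ lies, and let $Y_0$ be the product of $S^1$ with $R_Y$ minus its holes. Let $C_Y$ be the union of the link exteriors in $Y$, and let $l$ be their number. Then $Y=Y_0\cup C_Y$, and $B=Y_0\cap C_Y$ consists of $2l$ tori. Consider the Mayer--Vietoris sequence
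\begin{multline*}
H_1(B)\to H_1(Y_0,\partial_-Y)\oplus H_1(C_Y)\to H_1(Y,\partial_-Y)\\
\to H_0(B)\to H_0(Y_0,\partial_-Y)\oplus H_0(C_Y)\to H_0(Y,\partial_-Y)\to0 .
\end{multline*}
By (C2), the meridians in $B$ map to a basis of $H_1(C_Y)$ and the longitudes vanish there. The cokernel of the first map is therefore the quotient of $H_1(Y_0,\partial_-Y)$ by the boundaries of the holes. This quotient is $H_1(R_Y\times S^1,\partial_-R_Y\times S^1)$.

Write $b_i=b_i(R_Y,\partial_-R_Y)$. By the K\"unneth formula the cokernel has dimension $b_1+b_0$, and $H_0(Y_0,\partial_-Y)$ has dimension $b_0$. Exactness gives
\[
b_1(Y,\partial_-Y)-b_0(Y,\partial_-Y)=(b_1+b_0)+2l-(b_0+l)=b_1+l .
\]
Summing over the pieces and using \eqref{eq:genus} and \eqref{eq:morse} proves the first inequality.

A region $R$ has $b_1(R,\partial_-R)=0$ only if it is a disk, or an annulus with exactly one boundary curve in $\partial_-R$. If all the regions of $\Sigma_v$ are of these two kinds, then all its curves are parallel in $\Sigma_v$ to the equator and are co-oriented in the same way. In that case $\sigma_H(v)\ne0$. So every $v$ with $\sigma_H(v)=0$ contributes at least $1$ to the sum, which proves the second inequality.
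\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The splittings $S_\sigma$ were constructed in Lemma~\ref{lem:spine}. All of them have genus at most $G_0$, so a minimal genus splitting weakly reduces to a reduced GHS. Statement (1) now follows from Lemmas~\ref{lem:admissible} and~\ref{lem:count}.

Given an admissible $\sigma$, weakly reduce the GHS of Lemma~\ref{lem:spine} to a strongly irreducible GHS $H_\sigma$. By Lemma~\ref{lem:persist}, the co-oriented copies of the $K_v$ listed there survive. So the state of $H_\sigma$ is obtained from $\sigma$ by changing some entries, possibly none, to $0$. But $g(H_\sigma)\le|E|+1+|\sigma|$. By Lemma~\ref{lem:count}, no entry is changed and the genus has not dropped. Thus $H_\sigma$ has state $\sigma$ and, by Theorem~\ref{thm:sog}(1), amalgamation $S_\sigma$.

Suppose $S_\sigma$ and $S_{\sigma'}$ have a common stabilization of genus $G$. We claim that $d(\sigma,\sigma')\le G-|E|-1$. Since $d(\sigma,\sigma')\le|V|$, we may assume $G\le G_0$. Theorem~\ref{thm:sog}(3) joins $H_\sigma$ to $H_{\sigma'}$ by a sequence of reduced GHSs of genus at most $G$. By Lemmas~\ref{lem:admissible} and~\ref{lem:count}, their states are admissible and have weight at most $G-|E|-1$.

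For consecutive terms of the sequence, Lemma~\ref{lem:persist} shows that one state is obtained from the other by changing entries to $0$. Making these changes one at a time gives a path whose weights do not exceed the larger of the two weights. This proves the claim, and (2) follows from Corollary~\ref{cor:upper}.

Reversing all co-orientations in $H_{\sigma'}$ gives a strongly irreducible GHS with amalgamation $-S_{\sigma'}$ and state $-\sigma'$. The same argument then proves (3).
\end{proof}

\begin{remark}
Suppose every hole torus is a thin level of a reduced GHS. Then each disk contains a region with at least three boundary curves, so the genus exceeds $|E|+1$ by Lemma~\ref{lem:count}. Splittings of genus $|E|+1$ are therefore not amalgamations along the whole family of canonical tori. This is why the theorem of \cite{DT06} does not apply to them.
\end{remark}

\section{Applications}\label{sec:applications}

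\subsection{Pathwidth}

A \emph{path decomposition} of a graph $\Lambda$ is a sequence $X_1,\dots,X_r$ of sets of vertices such that every edge has both ends in some $X_i$, and the sets containing any given vertex are consecutive. The \emph{pathwidth} $\operatorname{pw}(\Lambda)$ is the least possible value of $\max|X_i|-1$.

Call a labeling of the vertices by $+,-,0$ \emph{separated} if no edge joins a $+$ to a $-$. A \emph{reversal} of $\Lambda$ is a sequence of separated labelings from all $+$ to all $-$, each step changing one label to or from $0$. Its \emph{width} is the largest number of zeros in any of its labelings.

\begin{lemma}\label{lem:pathwidth}
If $\Lambda$ is connected and has an edge, the least width of a reversal is $\operatorname{pw}(\Lambda)+1$.
\end{lemma}

\begin{proof}
Given a path decomposition, run through the $X_i$ in order. At stage $i$, change to $0$ the vertices appearing for the first time, and then change to $-$ those appearing for the last time. This is a reversal of width $\max|X_i|$.

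For the converse we use the node search game. All edges are initially contaminated. An edge is cleared when searchers occupy both its ends, and it is recontaminated if a path free of searchers joins it to a contaminated edge. The least number of searchers needed to clear $\Lambda$ is $\operatorname{pw}(\Lambda)+1$ \cite{KP,Kin}.

Given a reversal, keep searchers on the vertices labeled $0$. We claim that every contaminated edge has an end labeled $+$. When an edge loses its last such end, its other end is labeled $0$, so the edge is cleared. Recontamination spreads only through unoccupied vertices, and these are all labeled $+$ because the labeling is separated. This proves the claim. At the end of the reversal every edge is therefore clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take disjoint copies $\Lambda_1,\dots,\Lambda_m$ of $\Lambda$, and let $V$ be the set of all their vertices. For each edge $a=vw$, create a pair $a^-$ with marks in $D_v^-$ and $D_w^-$, and a pair $a^+$ with marks in $D_v^+$ and $D_w^+$. Choose a vertex $u_i$ in each $\Lambda_i$. For $1\le i<m$, add a \emph{connecting} pair with marks in $D_{u_i}^+$ and $D_{u_{i+1}}^+$. This is a pattern, and $|E|+1=m(2k+1)$.

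We claim that a state is admissible exactly when it is separated. If an edge $a$ joins a $+$ to a $-$, then each of $a^-,a^+$ would have to precede the other. Conversely, given a separated state, define $t\colon E\to\{-1,0,1\}$ as follows. Put $t=0$ on connecting pairs. Put $t(a^\pm)=\pm1$ if $a$ has an end labeled $+$, and $t(a^\pm)=\mp1$ otherwise. Any ordering of $E$ in which $t$ is nondecreasing witnesses admissibility.

Consider the $2^{m-1}$ states that are constant and nonzero on each $\Lambda_i$ and equal to $+$ on $\Lambda_1$. They have weight $0$, so by Theorem~\ref{thm:formula} their splittings have minimal genus $g=m(2k+1)$.

Let $\sigma\ne\sigma'$ be two of them. Reversing the necessary copies one at a time gives $d(\sigma,\sigma')\le n$, by Lemma~\ref{lem:pathwidth}. On the other hand, $\sigma$ and $\sigma'$ have opposite signs on some $\Lambda_i$, and $\sigma$ and $-\sigma'$ have opposite signs on $\Lambda_1$. A path between either of these two pairs of states restricts on that copy to a reversal, read forward or backward. Hence $d(\sigma,\sigma')\ge n$ and $d(\sigma,-\sigma')\ge n$. By Theorem~\ref{thm:formula},
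\[
s(S_\sigma,S_{\sigma'})=g+n\qquad\text{and}\qquad s(S_\sigma,-S_{\sigma'})\ge g+n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
There is a constant $h>0$ and there are connected cubic graphs $\Lambda$, with arbitrarily large numbers $N$ of vertices, in which every set $X$ of at most $N/2$ vertices has at least $h|X|$ neighbors outside $X$ \cite{HLW}.

At some moment in any reversal of $\Lambda$, the labels $+$ and $-$ are equally numerous. Let $z$ be the number of zeros at that moment. All outside neighbors of the set labeled $+$ are zeros, so $z\ge h(N-z)/2$, and hence $z\ge hN/(2+h)$. Now apply Lemma~\ref{lem:pathwidth} and Theorem~\ref{thm:main} with $m=2$, for which $g=6N+2$.
\end{proof}

\subsection{Computing Heegaard genus}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\operatorname{oct}(\Lambda)$ be the least number of vertices whose deletion makes $\Lambda$ bipartite. Computing it is NP-hard \cite{LY}. It is unchanged by joining components with bridges and by doubling edges, so we may assume that $\Lambda$ is connected with minimum degree at least two. Let $k$ be its number of edges.

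Let $V$ be the vertex set of $\Lambda$. For each edge $vw$, create one pair with marks in $D_v^-$ and $D_w^+$, and another with marks in $D_v^+$ and $D_w^-$. If $v$ and $w$ have the same nonzero label, each of these two pairs would have to precede the other. If no edge has equal nonzero labels at its ends, then no pair meets both a lower disk and an upper disk. Listing first the pairs that meet lower disks then witnesses admissibility.

So the least weight of an admissible state is $\operatorname{oct}(\Lambda)$. By Theorem~\ref{thm:formula}(1), the Heegaard genus of $M$ is
\[
2k+1+\operatorname{oct}(\Lambda).
\]

It remains to triangulate $M$ in polynomial time. The manifolds $A(D)$ and $C_e$, with their gluings along the hole tori, need $O(k)$ tetrahedra in total. Under powers of a fixed Anosov map, Farey distance grows linearly with the exponent. Each gluing along $K_v$ can therefore be realized by layering $O(G_0)$ tetrahedra, and $G_0=O(k)$.
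\end{proof}

\end{document}
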